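\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem*{mainthm}{Theorem A}
\newtheorem*{mainthm2}{Theorem B}
\newcommand{\Fix}{\mathrm{Fix}}

\begin{document}
\title[Allosteric metabelian and linear groups]{Allosteric actions of metabelian groups and amenable linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A countable group is allosteric if it has a minimal, topologically free action on a compact space that is not essentially free for some invariant probability measure. We determine which finitely generated metabelian groups and which finitely generated amenable linear groups are allosteric. In the metabelian case, they are exactly the groups of infinite rank. Consequently, there are finitely presented amenable allosteric groups, and even such groups of type $F_n$ for every $n$, whereas no solvable group of type $F_\infty$ is allosteric. We also obtain an allosteric group of intermediate growth.
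\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a countable group acting minimally on a compact metrizable space $X$, and let $\mu$ be an ergodic invariant probability measure. If the action is essentially free, then it is topologically free. Following Joseph \cite{J1}, we call the action \textit{allosteric} when it is topologically free but not essentially free, and we call $G$ allosteric when it has such an action. Non-abelian free groups are allosteric by Bergeron and Gaboriau \cite{BG} (see also \cite{AE}), and so are non-amenable surface groups \cite{J1}. Groups with only countably many subgroups are not \cite{J1}.

The amenable case matters for the study of crossed product C$^*$-algebras. An allosteric action of an amenable group has a simple nuclear crossed product, but it is never almost finite (see \cite{OS}), so the usual tiling methods do not apply to it. The first amenable examples were wreath products such as $\mathbb{Z}\wr\mathbb{Z}$, found by Joseph in \cite{J2}. Allosteric actions of wreath products and their crossed products were studied further in \cite{GGGKN} and \cite{HW}. Gardella asks in \cite[Problem 6.1.2]{Ga} for more examples, and for a systematic treatment of them. The wreath product of a non-trivial group by an infinite group is never finitely presented \cite{Ba1}. To our knowledge, no finitely presented amenable allosteric group was known, and the allosteric groups had not been determined even among finitely generated metabelian groups.

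We solve the problem of deciding allostery for a class that contains all finitely generated metabelian groups and all finitely generated amenable linear groups. Throughout, rank means Pr\"ufer rank.

\begin{mainthm}
(Theorem \ref{thm:main}.) \ \\
Let $G$ be a finitely generated group, and let $U$ be a nilpotent normal subgroup such that $G/U$ is virtually abelian. Assume that $G$ is residually finite or has finite rank. Then $G$ is allosteric if and only if the center of $U$ contains an element whose normal closure in $G$ has infinite rank.
\end{mainthm}

Thus a finitely generated metabelian group is allosteric if and only if it has infinite rank, and in that case the action can be taken profinite (Corollary \ref{cor:metabelian}). For instance, Baumslag's torsion-free group
$$
\langle a,s,t \mid [s,t]=1,\ [a,a^t]=1,\ a^s=aa^t\rangle
$$
of \cite{Ba2} is allosteric. There are allosteric metabelian groups of type $F_n$ for all $n$. In the other direction, every finitely generated allosteric solvable group has a lamplighter section, and none is of type $F_\infty$ (Corollary \ref{cor:finiteness}). For linear groups, infinite rank alone is not sufficient (Example \ref{ex:hall}). We do not obtain a criterion for arbitrary finitely generated solvable groups.

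The constructions in \cite{BG}, \cite{AE} and \cite{J2} rest on finite index subgroups that omit one prescribed element, although most of their conjugates contain another. We follow the same plan. In a wreath product, such subgroups come from the independence of the lamps. A general module has no such independence, and the next theorem is our substitute for it.

\begin{mainthm2}
(Theorem \ref{thm:sparse}.) \ \\
Every finitely generated $\mathbb{Z}[\mathbb{Z}^d]$-module whose additive group has infinite rank contains a non-zero submodule $N$ with the following property. For any finite set $S\subset N$, any $b\in N\setminus\{0\}$ and any $\varepsilon>0$, there is a finite index subgroup $L$ of $N$ such that \ \\
(i) $b\notin L$, \ \\
(ii) the $\mathbb{Z}^d$-orbit of $L$ is finite, \ \\
(iii) the proportion of subgroups in this orbit that do not contain $S$ is less than $\varepsilon$.
\end{mainthm2}

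The model for Theorem B is the fact that almost all binomial coefficients are divisible by a given prime. Its proof uses Cartier operators and their finite-dimensional invariant subspaces, a technique due to Christol, Kamae, Mend\`es France and Rauzy \cite{CKMR} and to Anderson \cite{An}. What we add is a dimension count, which produces a non-zero Cartier operator that annihilates its own invariant subspace. The ``only if'' part of Theorem A comes from a convexity property of translates of a lattice (Lemma \ref{lem:lattice}).

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and facts about solvable groups}

All groups are countable and discrete, and all actions on spaces are by homeomorphisms of compact metrizable spaces. For an action of $G$ on $X$, we write $G_x$ for the stabilizer of $x$, and $\Fix(S)$ for the set of points fixed by every element of $S\subset G$. The action is \textit{topologically free} if $\Fix(g)$ has empty interior for all $g\neq 1$. A minimal action that has a point with trivial stabilizer is topologically free, because the orbit of that point is dense. Given an invariant probability measure $\mu$, a subgroup $K$ \textit{acts essentially freely} if $\mu(\Fix(g))=0$ for all $g\in K\setminus\{1\}$. By ergodic decomposition, the class of allosteric groups does not change if we drop the ergodicity of $\mu$ from the definition. An action is \textit{profinite} if it is an inverse limit of actions on finite sets.

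The center of a group $U$ is denoted by $Z(U)$, and its upper central series by $1=Z_0(U)\subset Z_1(U)\subset\cdots$. A group has \textit{finite rank} if there is a number $r$ such that all of its finitely generated subgroups can be generated by $r$ elements. This property passes to subgroups, quotients and extensions. The rank of a module always refers to its additive group.

We use three elementary facts about nilpotent groups (see \cite{LR}). A nilpotent group of finite rank and finite exponent is finite. The elements of finite order in a nilpotent group form a normal subgroup. In a torsion-free nilpotent group, $x^k=y^k$ with $k\geq 1$ implies $x=y$. The deeper results that we need are collected here.

\begin{pro}\label{pro:known}
\ \\
(1) (Hall \cite{Ha1}, \cite{Ha2}.) A finitely generated module over the integral group ring of a finitely generated virtually abelian group is Noetherian. If $G$ is finitely generated and metabelian, then $[G,G]$ is a finitely generated module over $\mathbb{Z}[G/[G,G]]$, and $G$ is residually finite. \ \\
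(2) (Mal'cev, Tits; see \cite{Ti} and \cite{We}.) A finitely generated amenable linear group over any field is residually finite, and it has a nilpotent normal subgroup with virtually abelian quotient. \ \\
(3) (Kropholler \cite{K1}, \cite{K2}.) A finitely generated solvable group is minimax if it has no section isomorphic to $(\mathbb{Z}/p\mathbb{Z})\wr\mathbb{Z}$ for any prime $p$. A solvable group of type $F_\infty$ is minimax. \ \\
(4) (See \cite[Chapter 5]{LR}.) A solvable minimax group has finite rank, and it has a nilpotent normal subgroup with virtually abelian quotient.
\end{pro}

\subsection{Sparse actions and allostery}

Let a group $\Gamma$ act on a group $N$ by automorphisms. A subgroup $L$ of $N$ is \textit{periodic} if it has finite index in $N$ and its orbit $\Gamma\cdot L$ is finite. For such $L$ and a subset $S$ of $N$, put
$$
\delta(L,S):=\frac{|\{L'\in \Gamma\cdot L \mid S\not\subset L'\}|}{|\Gamma\cdot L|}.
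$$

\begin{Def}\label{def:sparse}
The action of $\Gamma$ on $N$ is \textit{sparse} if $N$ is non-trivial and, for any finite set $S\subset N$, any $b\in N\setminus\{1\}$ and any $\varepsilon>0$, there is a periodic subgroup $L$ with $b\notin L$ and $\delta(L,S)<\varepsilon$.
\end{Def}

In this situation $N$ is infinite, since otherwise we could take $S=N$. The next proposition adapts the constructions in \cite{BG}, \cite{AE} and \cite{J2} to groups that need not be residually finite.

\begin{pro}\label{pro:construction}
Let $G$ be an amenable group whose conjugation action on a normal subgroup $N$ is sparse. Then $G$ has an allosteric action on the Cantor set. If every quotient of $G$ is residually finite, then this action can be chosen profinite.
\end{pro}
\begin{proof}
Fix $a\in N\setminus\{1\}$, and enumerate $N\setminus\{1\}$ as $b_1,b_2,\dots$. Choose periodic subgroups $L_n$ with
$$
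b_n\notin L_n \quad\text{and}\quad \delta(L_n,\{a\})<2^{-n-1}.
$$
Let $\mathcal{C}_n$ be the finite set of conjugates of $L_n$, and let $K_n$ be their intersection. Then $K_n$ is normal in $G$ and has finite index in $N$. Every countable group acts freely on a non-empty zero-dimensional compact metrizable space \cite{HM}. Let $E_n$ be such a space for $G/K_n$, and put
$$
Y_n:=\{(L,Lz)\mid L\in\mathcal{C}_n,\ z\in E_n\}=\bigsqcup_{L\in\mathcal{C}_n}L\backslash E_n .
$$
Each $L\in\mathcal{C}_n$ acts on $E_n$ through the finite group $L/K_n$. Hence $Y_n$ is compact, metrizable and zero-dimensional. The group $G$ acts on $Y_n$ by $g(L,Lz)=(gLg^{-1},gLz)$. The point $(L,Lz)$ is fixed by $L$. Conversely, if $g$ fixes this point, then $gz\in Lz$, and so $g\in LK_n=L$. Thus the stabilizer of $(L,Lz)$ is exactly $L$.

Let $\pi:\prod_nY_n\to\prod_n\mathcal{C}_n$ be the projection, and let $\Omega$ be the orbit closure of $(L_n)_n$. The action on $\prod_n\mathcal{C}_n$ preserves a compatible metric, so $\Omega$ is minimal. Choose a minimal subset $X$ of $\pi^{-1}(\Omega)$. Then $\pi(X)=\Omega$, and
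$$
G_x=\bigcap_n L_n' \quad\text{whenever } \pi(x)=(L_n')_n .
$$
A point of $X$ over $(L_n)_n$ therefore has trivial stabilizer. It follows that the action on $X$ is topologically free and that $X$ is infinite. By minimality, $X$ is a Cantor set.

Since $G$ is amenable, there is an ergodic invariant probability measure $\mu$ on $X$. Its image on $\mathcal{C}_n$ is uniform, because $G$ acts transitively on $\mathcal{C}_n$. Hence
$$
\mu(X\setminus\Fix(a))\leq\sum_{n=1}^\infty\delta(L_n,\{a\})<\frac12,
$$
and the action is allosteric.

If $G/K_n$ is residually finite, we can take for $E_n$ its completion along a decreasing sequence of finite index normal subgroups with trivial intersection. Then $Y_n$ is an inverse limit of finite $G$-sets. If this is done for all $n$, the closed invariant subset $X$ of $\prod_nY_n$ is also such an inverse limit.
\end{proof}

Here is a first application, which does not need Theorem B.

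\begin{cor}\label{cor:growth}
There is a finitely generated allosteric group of intermediate growth.
\end{cor}
\begin{proof}
Let $\Gamma$ be the first Grigorchuk group, and let $\mathcal{O}$ be the orbit of $1^\infty$ in the boundary of the binary tree. Put $N:=\bigoplus_{\mathcal{O}}\mathbb{Z}/2\mathbb{Z}$ and $G:=N\rtimes\Gamma$. Bartholdi and Erschler showed in \cite{BE} that $G$ is finitely generated and has intermediate growth. In particular, it is amenable.

For a vertex $v$, let $L_v$ consist of those $f\in N$ whose values at the rays through $v$ sum to zero. This subgroup is periodic, and $\gamma L_v\gamma^{-1}=L_{\gamma v}$ for $\gamma\in\Gamma$. Let $S\subset N$ be finite, let $k$ be the size of the union of the supports of its elements, and let $b\neq 0$. For all large $n$, some vertex $v$ of level $n$ lies on exactly one ray in the support of $b$. Then $b\notin L_v$. Since $\Gamma$ is transitive on each level, $\delta(L_v,S)\leq k2^{-n}$. So the action on $N$ is sparse, and Proposition \ref{pro:construction} applies.
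\end{proof}

\section{Sparse submodules}

This section is devoted to Theorem B. The essential case is that of an infinite integral domain $D$ which is a quotient ring of $\mathbb{F}_p[\mathbb{Z}^d]$, and we fix such a ring for now. We write $u^\alpha$ for the image in $D$ of $\alpha\in\mathbb{Z}^d$, and let $\alpha$ act on $D$ as multiplication by $u^\alpha$. For a real number $t\geq 0$, put
$$
D_t:=\mathrm{span}_{\mathbb{F}_p}\{u^\alpha\mid \|\alpha\|_\infty\leq t\}.
$$
These spaces are finite-dimensional, their union is $D$, and $D_sD_t\subset D_{s+t}$.

Let $q$ be a power of $p$. An additive map $\Lambda:D\to D$ is called a \textit{$q$-Cartier operator} if
$$
\Lambda(x^qy)=x\Lambda(y)\quad\text{for all } x,y\in D .
$$
This identity shows that $\Lambda$ maps ideals onto ideals. If $\Lambda(y)\neq0$ and $x$ is a non-zero element of an ideal $I$, then $x\Lambda(y)$ is a non-zero element of $\Lambda(I)$. Hence a non-zero Cartier operator maps non-zero ideals onto non-zero ideals.

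\begin{lem}\label{lem:cartier}
For any finite set $S\subset D$, there are a subspace $W\supset S$, a power $q$ of $p$ and a non-zero $q$-Cartier operator $\Lambda$ such that
$$
\Lambda(W)=0\quad\text{and}\quad \Lambda(u^rW)\subset W \ \text{ for all } r\in\{0,\dots,q-1\}^d .
$$
\end{lem}
\begin{proof}
The Frobenius map is an isomorphism from $D$ onto the subring $D^p:=\{x^p\mid x\in D\}$. As a $D^p$-module, $D$ is torsion-free and is generated by the finitely many elements $u^r$ with $r\in\{0,\dots,p-1\}^d$. Choosing a non-zero linear functional over the fraction field of $D^p$ and clearing denominators, we get a non-zero $D^p$-linear map from $D$ to $D^p$. Composing it with the inverse of the Frobenius map gives a non-zero $p$-Cartier operator $T$.

Choose $c\geq1$ such that $T(u^r)\in D_{c-1}$ for all $r\in\{0,\dots,p-1\}^d$. Any $\alpha$ with $\|\alpha\|_\infty\leq t$ can be written as $p\beta+r$ with such an $r$ and with $\|\beta\|_\infty\leq t/p+1$. Since $T(u^\alpha)=u^\beta T(u^r)$, we have $T(D_t)\subset D_{t/p+c}$. By iteration,
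\begin{equation}\label{eq:contract}
T^e(D_t)\subset D_{t/p^e+2c}\quad\text{for all } e\geq1 .
\end{equation}

Choose $w\geq 2c+3$ such that $W:=D_w$ contains $S$. Since $D$ is infinite, there is an $m$ with
$$
\dim D_m>(\dim W)^2 .
$$
Now choose $q=p^e\geq\max\{m,w\}$. For $h\in D_m$, the formula $\Lambda_h(x):=T^e(hx)$ defines a $q$-Cartier operator. If $r\in\{0,\dots,q-1\}^d$, then $hu^rW\subset D_{3q}$, and \eqref{eq:contract} gives
$$
\Lambda_h(u^rW)\subset D_{3+2c}\subset W .
$$
In particular, $h\mapsto\Lambda_h|_W$ is an $\mathbb{F}_p$-linear map from $D_m$ to $\mathrm{End}_{\mathbb{F}_p}(W)$. By the choice of $m$, its kernel contains some $h\neq0$. Put $\Lambda:=\Lambda_h$. Since $T$ maps non-zero ideals onto non-zero ideals, $\Lambda(D)=T^e(hD)\neq0$.
\end{proof}

\begin{lem}\label{lem:char-p}
The action of $\mathbb{Z}^d$ on the additive group of $D$ is sparse.
\end{lem}
\begin{proof}
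Let $S\subset D$ be finite, let $b\in D\setminus\{0\}$, and let $\varepsilon>0$. Take $W$, $q$ and $\Lambda$ from Lemma \ref{lem:cartier}, and choose $n\geq1$ with $(1-q^{-d})^n<\varepsilon$. We have $\Lambda^n(bD)\neq0$, so there is a $\beta\in\mathbb{Z}^d$ such that
$$
y:=\Lambda^n(u^\beta b)\neq0 .
$$
By the Nullstellensatz, there is a maximal ideal $\mathfrak{m}$ of $D$ with $y\notin\mathfrak{m}$, and $D/\mathfrak{m}$ is a finite field. Choose a linear map $\varphi:D\to\mathbb{F}_p$ with $\varphi(\mathfrak{m})=0$ and $\varphi(y)\neq0$. For $\alpha\in\mathbb{Z}^d$, put
$$
L_\alpha:=\{x\in D\mid \varphi(\Lambda^n(u^\alpha x))=0\}.
$$
These subgroups have index $p$ and form a single $\mathbb{Z}^d$-orbit. Moreover, $b\notin L_\beta$.

Put $k:=|D/\mathfrak{m}|-1$. For any $\gamma\in\mathbb{Z}^d$ we have $u^{k\gamma}\equiv1$ modulo $\mathfrak{m}$, and hence
$$
\varphi(\Lambda^n(u^{kq^n\gamma}x))=\varphi(u^{k\gamma}\Lambda^n(x))=\varphi(\Lambda^n(x))
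$$
for all $x\in D$. Thus $L_\alpha$ depends only on $\alpha$ modulo $kq^n$, and $L_\beta$ is periodic.

Let $\alpha$ be uniformly distributed in $\{0,\dots,kq^n-1\}^d$. Then $L_\alpha$ is uniformly distributed in the orbit of $L_\beta$. Write
$$
\alpha=r_0+qr_1+\cdots+q^{n-1}r_{n-1}+q^n\alpha'\quad\text{with } r_j\in\{0,\dots,q-1\}^d .
$$
The digits $r_0,\dots,r_{n-1}$ are independent and uniformly distributed. With $\Phi_r(x):=\Lambda(u^rx)$, the Cartier identity yields
$$
\Lambda^n(u^\alpha x)=u^{\alpha'}\,(\Phi_{r_{n-1}}\circ\cdots\circ\Phi_{r_0})(x).
$$
Each $\Phi_r$ maps $W$ into $W$, and $\Phi_0$ vanishes on $W$. Therefore $S\subset W\subset L_\alpha$ as soon as one of the digits $r_j$ is the zero vector. We conclude that $\delta(L_\beta,S)\leq(1-q^{-d})^n<\varepsilon$.
\end{proof}

Standard commutative algebra reduces the general case to Lemma \ref{lem:char-p}.

\begin{thm}\label{thm:sparse}
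Every finitely generated $\mathbb{Z}[\mathbb{Z}^d]$-module $M$ of infinite rank has a submodule on which the action of $\mathbb{Z}^d$ is sparse.
\end{thm}
\begin{proof}
Put $R:=\mathbb{Z}[\mathbb{Z}^d]$. The module $M$ has a finite filtration whose factors have the form $R/P_i$ with $P_i$ prime. Some factor $R/P_i$ has infinite rank. The ideal $P_i$ contains a minimal element $P$ of the support of $M$. Such a $P$ is an associated prime of $M$, so $N:=R/P$ embeds in $M$. Since $N$ maps onto $R/P_i$, it has infinite rank. We claim that the action on $N$ is sparse.

If $N$ has positive characteristic, this is Lemma \ref{lem:char-p}. Assume that $N$ has characteristic zero, and let $S$, $b$ and $\varepsilon$ be as in Definition \ref{def:sparse}. The fraction field of $N$ is finitely generated. It is not a number field, because the additive group of a number field has finite rank. So its transcendence degree $j$ over $\mathbb{Q}$ is positive.

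By Noether normalization, there is an integer $k\geq1$ such that $N[1/(kb)]$ is a finite extension of a polynomial ring $\mathbb{Z}[1/k][x_1,\dots,x_j]$. Take a prime number $p$ that does not divide $k$, and a prime ideal $Q$ of $N[1/(kb)]$ lying over the ideal $(p)$ of this polynomial ring. Let $\theta$ be the quotient map from $N$ onto $D:=N/(N\cap Q)$. Then $D$ is a domain of characteristic $p$, and $\theta(b)\neq0$. The fraction field of $D$ contains $\mathbb{F}_p[x_1,\dots,x_j]$, so $D$ is infinite.

Lemma \ref{lem:char-p} gives a periodic subgroup $L$ of $D$ with $\theta(b)\notin L$ and $\delta(L,\theta(S))<\varepsilon$. As $\theta$ is equivariant and surjective, $\theta^{-1}(L)$ is periodic, omits $b$, and satisfies $\delta(\theta^{-1}(L),S)=\delta(L,\theta(S))<\varepsilon$.
\end{proof}

\section{Main theorem}

We now turn to the obstructions to allostery, and then prove Theorem A.

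\begin{lem}\label{lem:finite-class}
Let $G$ act minimally and topologically freely on $X$, and let $\mu$ be an invariant probability measure. \ \\
(1) If a subgroup $B$ has finitely many conjugates and fixes a point, then $B$ is trivial. \ \\
(2) Assume that a subgroup $K$ acts essentially freely and that $\mu(\Fix(g))>0$. Then each left coset of $K$ contains only finitely many conjugates of $g$. If the conjugacy class of $g$ meets only finitely many left cosets of $K$, then $g=1$.
\end{lem}
\begin{proof}
(1) The union of the finitely many sets $\Fix(hBh^{-1})$ is closed, invariant and non-empty, so it equals $X$. One of these sets then has non-empty interior, and topological freeness forces $B=1$.

(2) If $g_1$ and $g_2$ are distinct conjugates of $g$ in the same left coset of $K$, then $\Fix(g_1)\cap\Fix(g_2)\subset\Fix(g_1^{-1}g_2)$ is a null set. All conjugates of $g$ have fixed point sets of the same measure. Hence a coset contains at most $1/\mu(\Fix(g))$ of them. Under the additional assumption, the conjugacy class of $g$ is finite, and (1) applies to $\langle g\rangle$.
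\end{proof}

A group of finite rank, such as $\mathbb{Z}[1/2]^2$, may have uncountably many subgroups. So we cannot treat normal subgroups of finite rank by counting the possible stabilizers, and we use the next lemma instead. A \textit{lattice} in a finite-dimensional rational vector space is a finitely generated subgroup that spans it.

\begin{lem}\label{lem:lattice}
Let $L$ be a lattice in a finite-dimensional rational vector space $V$, and let $\gamma_1,\dots,\gamma_d\in\mathrm{GL}(V)$ commute. Write $\gamma^\alpha:=\gamma_1^{\alpha_1}\cdots\gamma_d^{\alpha_d}$. There is an integer $c\geq1$ such that
$$
c\gamma^\alpha L\subset\sum_{\sigma\in\{1,-1\}^d}\gamma^{n\sigma}L
$$
for all $n\in\mathbb{N}$ and all $\alpha\in\mathbb{Z}^d$ with $\|\alpha\|_\infty\leq n$.
\end{lem}
\begin{proof}
Since the $\gamma_i$ commute, we can treat them one after another and multiply the constants. So consider a single element $\gamma$. An inclusion between lattices can be checked after tensoring with the $\ell$-adic integers $\mathbb{Z}_\ell$ for every prime $\ell$. Put $L_\ell:=L\otimes\mathbb{Z}_\ell$. For all but finitely many $\ell$ we have $\gamma L_\ell=L_\ell$, and at these primes the inclusion holds for any $c$.

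For each remaining prime, decompose $V\otimes\mathbb{Q}_\ell$ into $\gamma$-invariant subspaces $V^+\oplus V^-$, where the eigenvalues of $\gamma$ have absolute value at most $1$ on $V^+$ and greater than $1$ on $V^-$. The operators $\gamma|_{V^+}$ and $\gamma^{-1}|_{V^-}$ are integral over $\mathbb{Z}_\ell$. Hence there are $\mathbb{Z}_\ell$-lattices $L^\pm\subset V^\pm$ with $\gamma L^+\subset L^+$ and $\gamma^{-1}L^-\subset L^-$. For $L':=L^+\oplus L^-$ and $|j|\leq n$, we get
$$
\gamma^jL'\subset\gamma^{-n}L^+\oplus\gamma^nL^-\subset\gamma^{-n}L'+\gamma^nL' .
$$
Choose $k_\ell$ with $\ell^{k_\ell}L_\ell\subset L'\subset\ell^{-k_\ell}L_\ell$. Then $\ell^{2k_\ell}\gamma^jL_\ell\subset\gamma^{-n}L_\ell+\gamma^nL_\ell$. The product of the finitely many numbers $\ell^{2k_\ell}$ is a suitable constant.
\end{proof}

In the next two lemmas, $G$ is finitely generated, and $U$ is a nilpotent normal subgroup with $G/U$ virtually abelian. Conjugation makes $Z(U)$ a $\mathbb{Z}[G/U]$-module. If $A$ is a finitely generated submodule of finite rank, then the torsion subgroup of $A$ is finite. Indeed, it is a finitely generated module by Proposition \ref{pro:known}(1), so it has finite exponent as well as finite rank.

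\begin{lem}\label{lem:finite-rank}
Let $G$ act minimally and topologically freely on $X$, and let $\mu$ be an invariant probability measure. Then every finitely generated submodule $A$ of $Z(U)$ of finite rank acts essentially freely.
\end{lem}
\begin{proof}
We write $A$ additively. Let $e$ be the order of its torsion subgroup. A non-zero torsion element of $A$ has finitely many conjugates, so it has no fixed point by Lemma \ref{lem:finite-class}(1). If $a$ has infinite order, then $ea\neq0$ and $\Fix(a)\subset\Fix(ea)$. We may therefore replace $A$ by $eA$ and assume that $A$ is torsion-free. Then $A$ embeds in the finite-dimensional space $A\otimes\mathbb{Q}$.

For $x\in X$, let $V_x$ be the rational span of $G_x\cap A$. The map $x\mapsto V_x$ is Borel and equivariant, and it takes countably many values. Suppose that $A$ does not act essentially freely. Then there is a subspace $V\neq0$ such that
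$$
E:=\{x\in X\mid V_x=V\}
$$
has positive measure. Distinct translates of $V$ give disjoint translates of $E$, so the orbit of $V$ is finite. Choose a finite index subgroup $G_1\supset U$ that preserves $V$ and for which $G_1/U$ is abelian. Then $E$ is $G_1$-invariant. Let $g_1,\dots,g_d$ generate $G_1$ modulo $U$, and let $\gamma_i\in\mathrm{GL}(V)$ be conjugation by $g_i$. The $\gamma_i$ commute. We write $g^\alpha:=g_1^{\alpha_1}\cdots g_d^{\alpha_d}$.

Choose a lattice $L$ in $V$ with $L\subset A$. Every $x\in E$ is fixed by $k!L$ for all large $k$. After replacing $L$ by such a multiple, we have
$$
\mu(E\setminus\Fix(L))<2^{-d}\mu(E).
$$
It follows that, for every $n$, the $2^d$ sets
$$
g^{n\sigma}\Fix(L)=\Fix(\gamma^{n\sigma}L),\qquad \sigma\in\{1,-1\}^d,
$$
have a common point in $E$. Let $c$ be the constant of Lemma \ref{lem:lattice} for $L$. This common point is fixed by $c\gamma^\alpha L$ whenever $\|\alpha\|_\infty\leq n$. By compactness, some point of $X$ is fixed by
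$$
B:=\sum_{\alpha\in\mathbb{Z}^d}c\gamma^\alpha L .
$$
But $B$ is non-trivial and is normalized by $G_1$. This contradicts Lemma \ref{lem:finite-class}(1).
\end{proof}

\begin{lem}\label{lem:fc}
Assume that $G$ is residually finite or has finite rank, and that every finitely generated submodule of $Z(U)$ has finite rank. Let $g\in U$ have finitely many conjugates in $U$, and let $M$ be its normal closure in $G$. Then $A:=M\cap Z(U)$ is a finitely generated module and has finite index in $M$.
\end{lem}
\begin{proof}
Observe first that if the conclusion holds for an element $g$ of finite order, then $M$ is finite. Indeed, $M$ is then a torsion group because $U$ is nilpotent, so $A$ equals its finite torsion subgroup.

We use induction on the index $i$ with $g\in Z_i(U)$. There is nothing to prove for $i=0$. Let $i\geq1$, and consider the finite set
$$
C:=\{g^{-1}ugu^{-1}\mid u\in U\}\subset Z_{i-1}(U).
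$$
Each element of $C$ has finitely many conjugates in $U$, being a product of two such elements. Every $u\in U$ has a positive power $u^k$ that commutes with $g$, so that $(g^{-1}ug)^k=u^k$. By uniqueness of roots, $g$ and $u$ commute modulo the torsion subgroup of $U$. Thus the elements of $C$ have finite order. By the induction hypothesis and the observation above, the normal closure $K$ of $C$ in $G$ is finite.

We have $K\subset M$, and $gK$ is central in $U/K$. Since $Z(U/K)$ is normal in $G/K$, it follows that $[M,U]\subset K$. So $M/K$ is a cyclic $\mathbb{Z}[G/U]$-module, and it is Noetherian. Its submodule $A/(A\cap K)$ is finitely generated. As $K$ is finite, $A$ is finitely generated too.

It remains to show that $M/A$ is finite. If $G$ is residually finite, choose a finite index normal subgroup $G_1$ with $G_1\cap K=1$. Then $[M\cap G_1,U]\subset K\cap G_1=1$, and hence $M\cap G_1\subset A$. Assume instead that $G$ has finite rank. The centralizer $M_0$ of $K$ in $M$ is a finite index normal subgroup of $M$. For $m\in M_0$ and $u\in U$, we have $umu^{-1}=mk$ with $k\in K$, and so
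$$
um^{|K|}u^{-1}=m^{|K|}k^{|K|}=m^{|K|}.
$$
Therefore $M/A$ has finite exponent. Being nilpotent and of finite rank, it is finite.
\end{proof}

We can now prove Theorem A.

\begin{thm}\label{thm:main}
Let $G$ be a finitely generated group, and let $U$ be a nilpotent normal subgroup such that $G/U$ is virtually abelian. Assume that $G$ is residually finite or has finite rank. Then $G$ is allosteric if and only if $Z(U)$ contains an element whose normal closure in $G$ has infinite rank.
\end{thm}
\begin{proof}
Fix a finite index normal subgroup $G_0\supset U$ such that $G_0/U$ is abelian. Then $G_0/U$ is a quotient of $\mathbb{Z}^d$ for some $d$.

Assume that the normal closure $M$ of an element of $Z(U)$ has infinite rank. It is a cyclic $\mathbb{Z}[G/U]$-module, and hence a finitely generated $\mathbb{Z}[\mathbb{Z}^d]$-module. By Theorem \ref{thm:sparse}, it contains a normal subgroup of $G_0$ on which the conjugation action of $G_0$ is sparse. Since $G_0$ is solvable, Proposition \ref{pro:construction} gives an allosteric action of $G_0$ on a space $X$, and this action has a point with trivial stabilizer. Consider the induced action of $G$ on $G\times_{G_0}X$, which is a finite disjoint union of copies of $X$. It is minimal, and each point of the original copy has the same stabilizer in $G$ as in $G_0$. The average of the translates of the measure on $X$ is invariant and gives this copy positive mass. Hence the induced action is topologically free and not essentially free, and $G$ is allosteric.

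Conversely, assume that every element of $Z(U)$ has a normal closure of finite rank. Then every finitely generated submodule of $Z(U)$ has finite rank. Let $G$ act minimally and topologically freely on $X$, with an invariant probability measure $\mu$. We show by induction on $i$ that $Z_i(U)$ acts essentially freely. This is trivial for $i=0$.

Assume it for $i$, and let $g\in Z_{i+1}(U)$ satisfy $\mu(\Fix(g))>0$. All conjugates of $g$ in $U$ lie in the coset $gZ_i(U)$, so there are finitely many of them by Lemma \ref{lem:finite-class}(2). Let $M$ and $A$ be as in Lemma \ref{lem:fc}. By Lemma \ref{lem:finite-rank}, $A$ acts essentially freely. The conjugacy class of $g$ in $G$ lies in $M$, which is a finite union of cosets of $A$. Hence $g=1$ by Lemma \ref{lem:finite-class}(2). This completes the induction, and so $U$ acts essentially freely.

Every element of $G_0/U$ has finitely many conjugates in $G/U$. Lemma \ref{lem:finite-class}(2) with $K=U$ therefore shows that $G_0$ acts essentially freely. The same lemma with $K=G_0$ shows that $G$ acts essentially freely. Thus $G$ is not allosteric.
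\end{proof}

By Proposition \ref{pro:known}(2), this theorem decides allostery for every finitely generated amenable linear group. For metabelian groups the criterion takes a simpler form.

\begin{cor}\label{cor:metabelian}
For a finitely generated metabelian group $G$, the following are equivalent: \ \\
(i) $G$ is allosteric, \ \\
(ii) $G$ has an allosteric profinite action, \ \\
(iii) $G$ has infinite rank.
\end{cor}
\begin{proof}
Put $U:=[G,G]$. Clearly (ii) implies (i), and (i) implies (iii) by Theorem \ref{thm:main}. If (iii) holds, then $U$ has infinite rank. By Proposition \ref{pro:known}(1), $U$ is a finitely generated $\mathbb{Z}[G/U]$-module, and all quotients of $G$ are residually finite. Theorem \ref{thm:sparse} and Proposition \ref{pro:construction} now give (ii).
\end{proof}

\begin{ex}\label{ex:hall}
Let $G$ be the group of matrices
$$
\begin{pmatrix}1&a&c\\0&x^k&b\\0&0&1\end{pmatrix},\qquad a,b,c\in\mathbb{F}_p[x,x^{-1}],\ k\in\mathbb{Z}.
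$$
It is generated by $\mathrm{diag}(1,x,1)$ and two elementary matrices, and it has infinite rank. Let $U$ be the subgroup defined by $k=0$. The center of $U$ is defined by $a=b=k=0$, and it is central in $G$. So $G$ is not allosteric by Theorem \ref{thm:main}. On the other hand, $G/Z(U)$ is allosteric by Corollary \ref{cor:metabelian}.
\end{ex}

Finally, we determine which of the finiteness properties $F_n$ and $F_\infty$ an allosteric solvable group can have.

\begin{cor}\label{cor:finiteness}
\ \\
(1) There is a torsion-free finitely presented metabelian group with an allosteric profinite action. \ \\
(2) For every $n\in\mathbb{N}$, there is a metabelian group of type $F_n$ with an allosteric profinite action. \ \\
(3) A finitely generated allosteric solvable group has a section isomorphic to $(\mathbb{Z}/p\mathbb{Z})\wr\mathbb{Z}$ for some prime $p$, and it is not of type $F_\infty$.
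\end{cor}
\begin{proof}
The group $\mathbb{Z}[x,x^{-1},(x+1)^{-1}]\rtimes\mathbb{Z}^2$, where the generators of $\mathbb{Z}^2$ act as multiplication by $x$ and $x+1$, is finitely presented by \cite{Ba2}. For a prime $p\geq n$, the similarly defined group
$$
\mathbb{F}_p[x,x^{-1},(x+1)^{-1},\dots,(x+n-1)^{-1}]\rtimes\mathbb{Z}^n
$$
is of type $F_n$ by \cite{BNW}. These groups are metabelian and have infinite rank, and the first is torsion-free. So (1) and (2) follow from Corollary \ref{cor:metabelian}. A finitely generated solvable minimax group is not allosteric, by Proposition \ref{pro:known}(4) and Theorem \ref{thm:main}. Together with Proposition \ref{pro:known}(3), this proves (3).
\end{proof}

\end{document}
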